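# A short proof of the biequivalence between ordered groupoids and left-cancellative categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeWolf and Pronk proved that Lawson's constructions $L$ and $G$ form a 2-adjunction between ordered groupoids and left-cancellative categories, and that it restricts to a biequivalence. We derive both statements from one formula: a functor $F\colon C\to LH$ extends uniquely to an ordered functor $GC\to H$, by $[m,n]\mapsto (Fn)^\circ((Fm)^\circ)^{-1}$. No double categories or interchange computations are needed. The method also gives the biequivalence for sites, and determines exactly when the counit is an equivalence.

## 1. Introduction

Let $\mathbf{lcCat}$ be the 2-category of small categories in which every arrow is monic, with functors and natural transformations. Let $\mathbf{oGpd}$ be the 2-category of small ordered groupoids, ordered functors and $\Lambda$-transformations. Let $\mathbf{oGpd}_{\max}$ be the full sub-2-category of ordered groupoids in which every object lies below a unique maximal object. Definitions are recalled in §2.

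**Theorem** (DeWolf–Pronk [1, Theorem 5.1 and Corollary 5.2]).

(a) *Lawson's constructions are 2-functors $G\colon\mathbf{lcCat}\to\mathbf{oGpd}$ and $L\colon\mathbf{oGpd}\to\mathbf{lcCat}$. They form a strict 2-adjunction $G\dashv L$, with unit $\eta$ and counit $\kappa$.*

(b) *This restricts to a 2-adjoint biequivalence $\mathbf{oGpd}_{\max}\simeq\mathbf{lcCat}$. That is, $G$ takes values in $\mathbf{oGpd}_{\max}$, every $\eta_C$ is an equivalence, and $\kappa_H$ is an equivalence for every $H\in\mathbf{oGpd}_{\max}$.*

**Previous work.** Lawson [5] (see also [6, §3]) defined $L$, $G$, $\eta$ and $\kappa$ at the level of 1-categories and proved that each $\eta_C$ is an equivalence. Lawson and Steinberg [7] added topologies and sheaves. Funk, Lawson and Steinberg [2, Lemma 2.6] characterized the ordered functors that $L$ sends to equivalences. The internal hom of ordered groupoids is described in [3, §3]. The factorization of arrows of $LH$ used below is an instance of the relation between strict factorization systems and double categories, for which see Štěpán [8].

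The only proof of the Theorem that I know is the original one [1, §§3–5]. It has five steps:

1. Compute the composites $LG$ and $GL$.
2. Show that double functors between two ordered groupoids form an ordered groupoid.
3. Construct horizontal composition of $\Lambda$-transformations and prove the interchange law.
4. Construct $L$ and $G$ on 2-cells and check 2-functoriality.
5. Check naturality of $\eta$ and $\kappa$ and both triangle identities, and give pseudo-inverses.

**What is new.** We prove the universal property of $GC$ directly (Lemma 3) and deduce the Theorem from it. We also observe that $\Lambda$-transformations are exactly the natural transformations between $L$-images (Lemma 1). Lemma 1 replaces steps 2 and 3 and the construction of $L$ on 2-cells. With Lemma 3, the 2-functoriality of $G$, the naturality conditions and the triangle identities become automatic, and $GL$ never has to be computed.

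We retain two short ingredients and prove both: Lawson's result on $\eta_C$, and the section of $\kappa_H$ written down in [1]. The whole proof is §3.

Two supplements follow. Section 4 sharpens (b) to a necessary and sufficient condition, which I have not found in the literature. Section 5 proves the version for sites [1, Theorem 6.16], with one lemma in place of [1, Propositions 6.10–6.14].

## 2. Definitions

An **ordered groupoid** is a groupoid with a partial order on its arrows, preserved by inversion and composition, that satisfies the following axiom. For each arrow $h$ and each object $X\le\operatorname{dom}h$, there is a unique arrow $h|X\le h$ with domain $X$. Objects are identified with identity arrows. Thus an arrow below $h$ is determined by its domain and, by inversion, also by its codomain.

An **ordered functor** is an order-preserving functor. It preserves restrictions, by their uniqueness.

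**The category $LH$** has the same objects as $H$. An arrow $f\colon A\to B$ is given by an arrow $f^\circ\colon A\to\operatorname{im}f$ of $H$ with $\operatorname{im}f\le B$. Composition is defined by
$$(gf)^\circ=(g^\circ|\operatorname{im}f)\,f^\circ. \tag{1}$$
Both bracketings of $hgf$ give the unique product $h'g'f^\circ$ with $h'\le h^\circ$ and $g'\le g^\circ$, so composition is associative. The first factor in (1) is the arrow below $g^\circ$ with codomain $\operatorname{im}(gf)$. Hence $g$ and $gf$ determine $f$, and $LH$ is left-cancellative. An ordered functor $M$ induces a functor $LM$, with $(LM(f))^\circ=M(f^\circ)$.

We regard $H$ as the subcategory of $LH$ consisting of the arrows with $\operatorname{im}f=\operatorname{cod}f$. For $A\le B$, the **inclusion** $i\colon A\to B$ is the arrow with $i^\circ=1_A$. Every arrow of $LH$ is an arrow of $H$ followed by an inclusion. If $g\colon A'\to B'$ and $h\colon A\to B$ are in $H$, and $i\colon A'\to A$ and $i'\colon B'\to B$ are inclusions, then (1) gives
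$$g\le h\iff i'g=hi. \tag{2}$$

**The ordered groupoid $GC$.** We use the familiar representation by partial bijections, as for the inverse hull of a left-cancellative monoid. For an arrow $m$ of $C$, let $mC$ be the set of all composites $mx$. If $m$ and $n$ have the same domain, left cancellation gives a bijection
$$[m,n]\colon mC\to nC,\qquad mx\mapsto nx.$$
Order these bijections by restriction. Evaluating at $m'$ shows that
$$[m',n']\le[m,n]\iff (m',n')=(mk,nk)\text{ for some }k. \tag{3}$$
By cancellation, equality holds exactly when $k$ is invertible. So the $[m,n]$ are Lawson's isomorphism classes of spans.

They form a groupoid with objects $[m]=[m,m]$, in which every composite has the form $[n,p][m,n]=[m,p]$. Inversion and composition of bijections respect restriction, and $[m,n]$ restricts on $[mk]$ to $[mk,nk]$. So $GC$ is an ordered groupoid.

**$\Lambda$-transformations.** Let $M,N\colon H\to K$ be ordered functors. A $\Lambda$-transformation $M\Rightarrow N$ is a pair $(\alpha,E)$ consisting of:

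- an ordered functor $E\colon H\to K$ with $Eh\le Nh$ for all $h$;
- a natural isomorphism $\alpha\colon M\to E$ with $\alpha_A\le\alpha_B$ whenever $A\le B$.

In the language of [1], this is a horizontal transformation followed by a vertical one. Its *component* at $A$ is the arrow $\theta_A\colon MA\to NA$ of $LK$ with $\theta_A^\circ=\alpha_A$. Vertical composition is composition of components in $LK$, and whiskering is also componentwise. That these operations are well defined and give a 2-category is part of Lemma 1.

## 3. The proof

**Lemma 1.** *Taking components is a bijection from $\Lambda$-transformations $M\Rightarrow N$ to natural transformations $LM\Rightarrow LN$. Hence $\mathbf{oGpd}$ is a 2-category, and $L$ is a 2-functor that is fully faithful on each hom-category.*

*Proof.* Take any family $\theta_A\colon MA\to NA$ in $LK$ and put $\alpha_A=\theta_A^\circ$. The only functor $E$ for which $\alpha\colon M\to E$ is natural is given by
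$$Eh=\alpha_B\,(Mh)\,\alpha_A^{-1}\qquad(h\colon A\to B).$$
By (1), naturality of $\theta$ at an inclusion $A\to B$ says that $\alpha_A\le\alpha_B$. Naturality at an arrow $h$ of $H$ says that $Eh\le Nh$. The first condition makes $E$ ordered, since inversion and composition preserve order. Inclusions and arrows of $H$ generate $LH$. So $\theta$ is natural exactly when $(\alpha,E)$ is a $\Lambda$-transformation.

The operations on $\Lambda$-transformations are componentwise, so they correspond to the usual operations on natural transformations and obey the same laws. ∎

Define $\eta_C\colon C\to LGC$ by $\eta A=[1_A]$ and $(\eta f)^\circ=[1,f]$. It is a functor because $[f,gf][1,f]=[1,gf]$.

**Lemma 2** (Lawson). *$\eta_C$ is an equivalence.*

*Proof.* An arrow of $GC$ with domain $[1_A]$ is $[1_A,f]$ for a unique $f$. Its codomain $[f]$ lies below $[1_B]$ exactly when $\operatorname{cod}f=B$. So $\eta_C$ is fully faithful. It is essentially surjective because $[1,m]\colon[1]\to[m]$ is invertible. ∎

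**Lemma 3.** *For every functor $F\colon C\to LH$ there is a unique ordered functor $\bar F\colon GC\to H$ with $L\bar F\circ\eta_C=F$, namely*
$$\bar F[m,n]=(Fn)^\circ\,((Fm)^\circ)^{-1}. \tag{4}$$

*Proof.* The equation $L\bar F\circ\eta_C=F$ says that $\bar F[1,f]=(Ff)^\circ$ for all $f$. Since $[m,n]=[1,n][1,m]^{-1}$, it forces (4).

For existence, write $q(m,n)$ for the right side of (4). Put $X=\operatorname{im}Fk$, and expand $F(nk)^\circ$ and $F(mk)^\circ$ by (1). The common factor $(Fk)^\circ$ cancels, leaving
$$q(mk,nk)=\big((Fn)^\circ|X\big)\big((Fm)^\circ|X\big)^{-1}\le q(m,n).$$
By (3) and antisymmetry, $\bar F$ is well defined and preserves order. It is a functor because $q(m,m)$ is an identity and $q(n,p)\,q(m,n)=q(m,p)$. Finally, $q(1,f)=(Ff)^\circ$. ∎

**Proof of the Theorem, part (a).** Consider the functor
$$\mathbf{oGpd}(GC,H)\longrightarrow\mathbf{lcCat}(C,LH),\qquad M\mapsto LM\circ\eta_C. \tag{5}$$
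It is bijective on objects by Lemma 3. It is fully faithful by Lemmas 1 and 2, since precomposition with an equivalence is fully faithful. So it is an isomorphism of categories.

Now use the standard description of adjunctions by universal arrows [4, §1.11]. If $L$ is a 2-functor and (5) is an isomorphism for all $C$ and $H$, then $G$ extends uniquely to a 2-functor making $\eta$ 2-natural. Moreover $G\dashv L$ is then a strict 2-adjunction, whose counit is determined by
$$L\kappa_H\circ\eta_{LH}=1. \tag{6}$$

These are the same data as in [1]. Applying (4) to $\eta_DF$, for $F\colon C\to D$, and to $1_{LH}$ gives
$$GF[m,n]=[Fm,Fn],\qquad \kappa_H[m,n]=n^\circ(m^\circ)^{-1}.$$
For $\theta\colon F\Rightarrow F'$, the component of $G\theta$ at $[1_A]$ is $\eta(\theta_A)$. Naturality along $[1_A,m]$ then gives $((G\theta)_{[m]})^\circ=[Fm,\,F'm\circ\theta_A]$, which is the formula in [1].

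**Part (b).** Comparable objects $[m]$ and $[n]$ of $GC$ satisfy $\operatorname{cod}m=\operatorname{cod}n$. So $[1_{\operatorname{cod}m}]$ is the unique maximal object above $[m]$, and $GC\in\mathbf{oGpd}_{\max}$. By Lemma 2, only $\kappa=\kappa_H$ remains.

Let $H\in\mathbf{oGpd}_{\max}$, and let $j_A\colon A\to\hat A$ be the inclusion of $A$ into the maximal object above it. Uniqueness of that object gives $j_Ai=j_{A'}$ for every inclusion $i\colon A'\to A$. Define $s\colon H\to GLH$ by
$$s(h)=[j_A,\,j_Bh]\qquad(h\colon A\to B). \tag{7}$$
For $k\colon B\to D$ in $H$ we have $s(k)=[j_Bh,\,j_Dkh]$, so $s$ is a functor. If $g\le h$, then (2) gives $s(g)=[j_Ai,\,j_Bhi]\le s(h)$, so $s$ is ordered. The formula for $\kappa$ gives $\kappa s=1$.

By (6) and Lemma 2, $L\kappa$ is an equivalence. Since $L\kappa\circ L(s\kappa)=L\kappa$, we get $L(s\kappa)\cong1$. By Lemma 1, $s\kappa\cong1$. So $\kappa$ is an equivalence. ∎

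## 4. The counit for an arbitrary ordered groupoid

The argument for (b) uses little about maximal objects, and it leads to an exact criterion.

**Proposition 4.** *For an ordered groupoid $H$, the following are equivalent.*

1. *$\kappa_H$ is an equivalence in $\mathbf{oGpd}$.*
2. *$H$ is equivalent to an object of $\mathbf{oGpd}_{\max}$.*
3. *For each connected component $P$ of the poset of objects of $H$, the diagram of inclusions $P\to LH$ has a cocone.*

*Proof.* 1 implies 2 because $GLH\in\mathbf{oGpd}_{\max}$.

Assume 2. Take $K\in\mathbf{oGpd}_{\max}$, ordered functors $M\colon H\to K$ and $N\colon K\to H$, and a 2-cell $\theta\colon1\Rightarrow NM$. By naturality of $\theta$, the arrows $c_A=LN(j_{MA})\circ\theta_A$ form a cocone on each component. This gives 3.

Assume 3, and choose a cocone $(c_A)$ on each component. Then $c_Ai=c_{A'}$ for every inclusion $i\colon A'\to A$. So (7), with $c$ in place of $j$, defines an ordered functor $s$ as before. Now $\kappa s(h)=c_B^\circ\,h\,(c_A^\circ)^{-1}$, and $c_{A'}^\circ\le c_A^\circ$ whenever $A'\le A$. The arrows $c_A^\circ$ are therefore the components of an invertible $\Lambda$-transformation $1\Rightarrow\kappa s$. Hence $L\kappa\circ L(s\kappa)\cong L\kappa$, and $s\kappa\cong1$ as before. ∎

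**Examples.** A poset is an ordered groupoid with only identity arrows. It satisfies condition 3 exactly when each component has a greatest element. The three-element poset $a>z<b$ therefore shows that "unique" cannot be dropped from the definition of $\mathbf{oGpd}_{\max}$.

On the other hand, take as objects the nonempty finite subsets of $\mathbb N$ and all nonempty subsets of a disjoint copy $\mathbb N'$. Take as arrows all bijections, ordered by restriction. No finite subset of $\mathbb N$ lies below a maximal object. But a bijection $\mathbb N\to\mathbb N'$ gives a cocone on the first component, and the second has a greatest element. So $\kappa$ is an equivalence.

**Remark.** For arbitrary $H$, it is shown in [1, Proposition 3.2] that $\kappa_H$ is a *weak* equivalence of double categories. By the criterion used there, three properties suffice, and they also follow quickly here.

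- *$\kappa$ is bijective on hom-sets.* The functor $L\kappa$ is fully faithful, and the invertible arrows of any $LK$ are those of $K$. Indeed, $fg=1_B$ forces $B\le\operatorname{im}f$.
- *If the domain and codomain of $g$ lie below those of $h$, then $\kappa g\le\kappa h$ implies $g\le h$.* This follows from (2) and the faithfulness of $L\kappa$.
- *Every chain of objects $A_0\le\dots\le A_r$ lifts.* Take the objects $[i_t]$, where $i_t\colon A_t\to A_r$ is the inclusion.

## 5. Sites

We first recall the definitions from [1, §6] and [7].

A functor $F$ between Grothendieck sites is *covering-preserving* if the image of each covering sieve generates a covering sieve. Say that $F$ is *flat at* a diagram $D$ if the following holds for every cone $\xi$ over $FD$, with vertex $U$: the arrows $v\colon V\to U$ for which $\xi v$ factors through the image of a cone over $D$ form a covering sieve. The functor is *covering-flat* if it is flat at every finite diagram.

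For $f\colon A\to B$ in $LH$ and a down-set $S$ of objects below $B$, put
$$f^*S=\{X\le A:\operatorname{cod}(f^\circ|X)\in S\}.$$
An *Ehresmann topology* on $H$ specifies covering down-sets below each object $B$, subject to three axioms:

- The set of all objects below $B$ covers.
- If $S$ covers, then so does every $f^*S$.
- If $R$ covers $B$, and $f^*S$ covers for every $f$ into $B$ with $\operatorname{im}f\in R$, then $S$ covers $B$.

Every arrow of $LH$ is an isomorphism followed by an inclusion. So $S\mapsto\{f:\operatorname{im}f\in S\}$ is a bijection from down-sets below $B$ to sieves on $B$. By (1), it turns $f^*$ into pullback of sieves, and the three axioms into Grothendieck's. Thus Ehresmann topologies on $H$ are the same as Grothendieck topologies on $LH$, as shown in [7]. We identify them.

An ordered functor $M\colon H\to K$ is *covering-preserving* if the image of each covering down-set generates a covering down-set.

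An *hv-cone* over an ordered functor $D\colon I\to H$ is a family $\xi_a\colon U\to Da$ in $LH$ such that
$$(Dh|\operatorname{im}\xi_a)\,\xi_a^\circ=\xi_b^\circ\ \text{ for }h\colon a\to b,\qquad \xi_a^\circ=\xi_b^\circ\ \text{ for }a\le b.$$
By (1), this is just a cone over $LD$. The functor $M$ is *covering-flat* if, whenever $I$ is finite, each hv-cone over $MD$ factors in $LK$, on each member of some cover of its vertex, through the image of an hv-cone over $D$. A sieve containing a covering sieve is covering. So this says exactly that $LM$ is flat at every such $LD$.

In both settings, a *morphism of sites* is a functor that is covering-preserving and covering-flat. Keeping all 2-cells gives the 2-categories $\mathbf{lcGsite}$, $\mathbf{Esite}$ and $\mathbf{Esite}_{\max}$.

**Lemma 5.** *An ordered functor $M$ is covering-preserving if and only if $LM$ is, and covering-flat if and only if $LM$ is.*

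*Proof.* The first claim holds because $\operatorname{im}LM(f)=M(\operatorname{im}f)$. If $LM$ is covering-flat then so is $M$, because $LI$ is finite when $I$ is.

Conversely, let $M$ be covering-flat and let $D\colon J\to LH$ be any finite diagram. Let $Q\colon J\to J_0$ be the quotient that identifies parallel arrows with the same image under $D$. Then $D=D_0Q$ with $D_0$ faithful, so $J_0$ is left-cancellative. Lemma 3 gives
$$D=L\overline{D_0}\circ\eta_{J_0}\circ Q.$$
Since $GJ_0$ is finite, $LM$ is flat at $L\overline{D_0}$. The functor $\eta_{J_0}$ is an equivalence, and $Q$ is full and bijective on objects. So restriction along $\eta_{J_0}Q$ is a bijection on cones with any given vertex, over any diagram. Hence $LM$ is flat at $D$. ∎

**Theorem 6.** *The 2-adjunction lifts to one between $\mathbf{lcGsite}$ and $\mathbf{Esite}$. This restricts to a 2-adjoint biequivalence $\mathbf{lcGsite}\simeq\mathbf{Esite}_{\max}$.*

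*Proof.* A Grothendieck topology transports uniquely along an equivalence of categories. Call an equivalence that matches two topologies in this way a *site equivalence*. The definition of a morphism of Grothendieck sites is invariant under equivalence. So site equivalences and their pseudo-inverses are morphisms of sites, and composing a functor with one does not change whether it is a morphism of sites.

Given a site $C$, give $GC$ the topology that makes $\eta_C$ a site equivalence. Transport along $[1,m]$ shows that the covers of $[m]$ are the sets $\{[mn]:n\in S\}$, where $S$ covers $\operatorname{dom}m$. This is the topology used in [1].

By Lemma 5, $M\colon GC\to H$ is a morphism of sites exactly when $LM$ is, and hence exactly when $LM\circ\eta_C$ is. So (5) restricts to an isomorphism
$$\mathbf{Esite}(GC,H)\cong\mathbf{lcGsite}(C,LH),$$
which gives the 2-adjunction.

By (6), $L\kappa_H$ is a site equivalence. For $H\in\mathbf{Esite}_{\max}$, so is its pseudo-inverse $Ls$. By Lemma 5, $s$ is a morphism of sites, so $\kappa_H$ is an equivalence in $\mathbf{Esite}_{\max}$. Each $\eta_C$ is an equivalence in $\mathbf{lcGsite}$ by construction. ∎
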